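\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\n}{^{(n)}}
\newcommand{\hU}{\widehat{U}}
\DeclareMathOperator{\cls}{cls}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Convergence of Normal Forms\\[4pt]
for Lie Pseudo-Group Actions}

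\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Olver, Sabzevari, and Valiquette showed that, when an analytic Lie pseudo-group
acts eventually freely on an analytic submanifold, a well-posed cross-section
with convergent normalization data yields a convergent normal form. We derive
their theorem from the Inverse Function Theorem, applied at a single jet order,
and the Cauchy--Kovalevskaya Theorem, applied once for each independent variable.
Involutivity and the theorems of Cartan--Kuranishi and Cartan--K\"ahler are not
used. The same method shows that the normalizing transformation converges.
\end{abstract}

\noindent{\bf Keywords}: Lie pseudo-group, moving frame, cross-section, normal
form power series, Cauchy--Kovalevskaya Theorem.

\smallskip
\noindent{\bf 2020 Mathematics subject classification}: 22F05, 35A10, 53A55, 58K50

\tableofcontents

%%%%%
\section{Introduction.}
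%%%%%

One way to compare two submanifolds under a pseudo-group is to use its
transformations to give preassigned values to as many Taylor coefficients as
possible, and then to compare the coefficients that remain. The series obtained
in this way is called a \emph{normal form}. The method of equivariant moving
frames, \cite{FO,OP08}, constructs such series for a large class of Lie
pseudo-groups. In the infinite-dimensional case there are infinitely many
normalizations to make, and the result is, a priori, only a formal series.

For Levi nondegenerate real hypersurfaces, convergence was proved by Chern and
Moser, \cite{CM}. Later work in CR geometry has produced further convergence
theorems, such as \cite{LS}, as well as divergent normal forms, \cite{Kolar}. A
criterion for general pseudo-groups was found by Olver, Sabzevari, and
Valiquette, \cite[Section 8.5]{OSV}: the normal form converges if the action is
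eventually free, the cross-section is well-posed, and the normalization constants
themselves form convergent series. This criterion has since been applied to CR
manifolds in $\mathbb{C}^5$, \cite{Sab}, and its proof has led to a recursive
moving frame algorithm, \cite{OV}.

The proof in \cite{OSV}, the only one known to us, obtains the normal form from
an existence theorem. It derives differential equations for the restrictions of
the pseudo-group transformations to a submanifold, shows by means of the
Cartan--Kuranishi Theorem that they become involutive, and converts them into an
involutive system for the normal form. A comparison of symbols then identifies
the parametric derivatives of this system with the normalized coefficients, after
which the Cartan--K\"ahler Theorem applies.

Our purpose is to give a short, elementary proof of the same theorem. We start
from the observation that involutivity is needed to ensure that an overdetermined
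system has solutions, whereas here a formal solution, the normal form, is given
in advance. It is therefore enough to find \emph{some} analytic equations that
this series satisfies and that force it to converge. We never have to know
whether these equations are complete, or whether they have integrability
conditions.

The argument has two steps. In Section~\ref{sec:formal} we prove that a formal
series converges if its derivatives up to order $n$ are analytic functions of
some of them, and those of the latter that have order $n$ converge on suitable
coordinate subspaces. After recalling pseudo-groups in Section~\ref{sec:pg}, we
show in Section~\ref{sec:nf} that a normal form satisfies equations of this kind,
because freeness and the cross-section property make one finite-dimensional map
an immersion. The two steps combine to give Theorem~\ref{thm:main}. The rest of
the paper is not needed for that proof: Section~\ref{sec:ext} contains two
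extensions, and Section~\ref{sec:ex} shows that neither half of the definition of
well-posedness can be omitted.

Several ideas are borrowed. The notion of a well-posed cross-section is due to
\cite{OSV}, as is the idea of regarding the normal form and the accompanying
change of independent variables as the unknowns of an initial value problem.
Solving for the pseudo-group jet in terms of the normalized coordinates is the
moving frame construction of \cite{FO,OP08}, except that we leave those
coordinates variable. Applying the Cauchy--Kovalevskaya Theorem along a flag of
subspaces is the classical device in the proof of the Cartan--K\"ahler Theorem,
and the exchange of derivatives in \eqref{eq:swap} is the usual one for reducing
a system to first order; see \cite{Seiler} for both. Lemma~\ref{lem:conv} is also
a relative of Riquier's convergence theorem, \cite{Riquier}. Our contribution is
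to see that these elementary ingredients suffice.

\begin{remark}
To ease comparison, we keep the running example of \cite{OP08,OSV} and most of
the notation of \cite{OSV}.
\end{remark}

%%%%%
\section{Formal Solutions of Differential Equations.}\label{sec:formal}
%%%%%

In this section we work with formal power series in $x=(x^1,\ldots,x^p)$ centered
at the origin. If $v$ is a vector of such series, then writing $F(x,v)$ with $F$
\emph{analytic} means that $F$ is analytic near $(0,v(0))$. The substitution is
then a well-defined formal series, and obeys the chain rule. For
$0\leq k\leq p$, we write
\[
f|_k=f(x^1,\ldots,x^k,0,\ldots,0).
\]
This restriction commutes with substitution into analytic functions and with the
derivatives $\partial_1,\ldots,\partial_k$, where
$\partial_i=\partial/\partial x^i$.

A multi-index $J=(j_1,\ldots,j_n)$ is an unordered list of integers between $1$
and $p$. Its order is $|J|=n$ and, if $n\geq1$, its \emph{class} is
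$\cls J=\min\{j_1,\ldots,j_n\}$. We write $J,i$ for the list with $i$ appended.
For $u=(u^1,\ldots,u^q)$, the \emph{index} $(\alpha;J)$ labels the derivative
$u^\alpha_J=\partial_{j_1}\cdots\partial_{j_n}u^\alpha$. If $\B$ is a finite set
of indices, then $u_\B$ is the vector of the corresponding derivatives.

The only convergence result that we quote is the Cauchy--Kovalevskaya Theorem,
\cite[Chapter 1]{Folland}, which for $k=1$ is the existence theorem for analytic
ordinary differential equations.

\begin{theorem}\label{thm:CK}
Let $b_0(x^1,\ldots,x^{k-1})$ be a vector of convergent series, and let $H$ be
analytic near $(0,b_0(0),\partial_1b_0(0),\ldots,\partial_{k-1}b_0(0))$. Then the
initial value problem
\begin{equation}\label{eq:CK}
\partial_kb=H(x^1,\ldots,x^k,b,\partial_1b,\ldots,\partial_{k-1}b),
\qquad b|_{k-1}=b_0,
\end{equation}
has an analytic solution $b(x^1,\ldots,x^k)$ near the origin.
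\end{theorem}

If $b=\sum_l b_l(x^1,\ldots,x^{k-1})\,(x^k)^l$ is a formal solution of
\eqref{eq:CK}, then comparing coefficients of $(x^k)^l$ determines $b_{l+1}$ from
$b_0,\ldots,b_l$. There is thus only one formal solution, and so \emph{every
formal solution of \eqref{eq:CK} converges}.

\begin{lemma}\label{lem:conv}
Let $u$ and $w$ be vectors of formal series, where $w$ may be empty. Let
$n\geq1$, let $\B$ be a set of indices of order $\leq n$, and put $v=(w,u_\B)$.
Suppose that
\begin{enumerate}
\item[\rm(i)] there are analytic functions $G_i$ and $F^\alpha_J$ such that
\[
\partial_iw=G_i(x,v),\qquad u^\alpha_J=F^\alpha_J(x,v),
\qquad\text{for all } i,\ \alpha,\text{ and } 0\leq|J|\leq n;
\]
\item[\rm(ii)] the series $u^\alpha_J|_{\cls J}$ converges for every
$(\alpha;J)\in\B$ with $|J|=n$.
\end{enumerate}
Then $u$ and $w$ converge.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $v|_k$ converges. For $k=0$ it is constant. Let
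$1\leq k\leq p$, and assume that $v|_{k-1}$ converges. Split $v=(a,b)$, where $a$
consists of the $u^\alpha_J$ with $(\alpha;J)\in\B$, $|J|=n$, and $\cls J\geq k$,
and $b$ consists of all the other components. By (ii), $a|_k$ converges.

There are three kinds of components in $b$. For those of $w$, and for the
$u^\alpha_J$ with $|J|<n$, hypothesis (i) gives
\[
\partial_kw=G_k(x,v),\qquad \partial_ku^\alpha_J=F^\alpha_{J,k}(x,v).
\]
Any other component is a $u^\alpha_J$ with $|J|=n$ and $\cls J<k$. We can then
write $J=K,j$ with $j<k$. Since $K,k$ again has order $n$,
\begin{equation}\label{eq:swap}
\partial_ku^\alpha_{K,j}=\partial_ju^\alpha_{K,k}
=\partial_j\bigl[F^\alpha_{K,k}(x,v)\bigr].
\end{equation}
Expanding the last expression by the chain rule, we find in all three cases that
$\partial_kb$ is an analytic function of $x$, $v$, and
$\partial_1v,\ldots,\partial_{k-1}v$.

Now set $x^{k+1}=\cdots=x^p=0$, and regard $a|_k$ and its derivatives as known
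analytic functions of $x^1,\ldots,x^k$. Then $b|_k$ is a formal solution of a
problem of the form \eqref{eq:CK}, whose initial value $b|_{k-1}$ converges by
the inductive hypothesis. Hence $b|_k$ converges, which completes the induction.

For $k=p$ we conclude that $v$ converges, and therefore so do $w$ and
$u^\alpha=F^\alpha(x,v)$.
\end{proof}

%%%%%
\section{Lie Pseudo-Groups and Their Orbits.}\label{sec:pg}
%%%%%

Let $M$ be an analytic manifold with local coordinates
$(x,u)\in\R^p\times\R^q$, and let $\J^n$ be the space of $n$-jets of its
$p$-dimensional submanifolds. On the jets of graphs $u=u(x)$ we use the
coordinates $(x,u\n)$, where $u\n$ lists the $u^\alpha_J$ with $|J|\leq n$.

Let $\G$ be an analytic Lie pseudo-group on $M$, and let $\G\n$ be the set of
$n$-jets of its transformations, which acts on $\J^n$. We need only two
properties from the definition, \cite{OP08,OSV}, both holding for all
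sufficiently large $n$. First, $\G\n$ is an analytic submanifold of the space of
$n$-jets of local diffeomorphisms, and the source map $\G\n\to M$ is a
submersion. Second, a local analytic diffeomorphism whose $n$-jets lie in $\G\n$
belongs to $\G$. The second property is used only in Section~\ref{sec:ext}.

Throughout, $S=\{U=\hU(X)\}$ is a fixed analytic submanifold with base point
$Z_0=(X_0,\hU(X_0))$. Capital letters will refer to $S$, and lower case letters
to its images. Unless another point is indicated, $\jet_nS$ is the $n$-jet of $S$
at $Z_0$. Let $\G\n_{Z_0}$ be the manifold of jets in $\G\n$ with source $Z_0$,
and let
\[
H_n=\{\,g\in\G\n_{Z_0}\mid g\cdot\jet_nS=\jet_nS\,\}
\]
be the isotropy group. The action is \emph{eventually free} on $S$ at $Z_0$ if
$H_n$ is trivial for all sufficiently large $n$.\footnote{Freeness persists under
prolongation, \cite{OP12}, so in practice it is checked at one order.} The
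following standard fact is proved just as it is for Lie groups.

\begin{lemma}\label{lem:orbit}
For large $n$, the orbit map $\G\n_{Z_0}\to\J^n$, $g\mapsto g\cdot\jet_nS$, has
constant rank. Hence the kernel of its differential at $g$ is the tangent space
to the level set $gH_n$. In particular, it is an immersion if $H_n$ is trivial.
\end{lemma}

\begin{proof}
Given $g,g'\in\G\n_{Z_0}$, choose $h\in\G$ having $n$-jet $g'g^{-1}$ at the
target of $g$. Left composition with $h$ is a local diffeomorphism of
$\G\n_{Z_0}$ taking $g$ to $g'$. The orbit map intertwines it with the
prolongation of $h$, which is a local diffeomorphism of $\J^n$. The ranks at $g$
and $g'$ therefore agree, and the rest follows from the Rank Theorem.
\end{proof}

\begin{example}\label{ex:run}
Our running example is the pseudo-group
\begin{equation}\label{eq:pg}
X=f(x),\qquad Y=f'(x)\,y+e(x),\qquad U=u+\frac{f''(x)\,y+e'(x)}{f'(x)},
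\end{equation}
with $f,e$ analytic and $f'>0$, acting on surfaces in $\R^3$. It acts freely on
the jets of order $\geq2$ with $u_{yy}>0$, \cite{OP08}.
\end{example}

%%%%%
\section{Normal Forms.}\label{sec:nf}
%%%%%

We now recall the hypotheses of the convergence theorem, and show that they give
the two hypotheses of Lemma~\ref{lem:conv}.

%%%%%
\subsection{Cross-Sections.}
%%%%%

A \emph{coordinate cross-section} $\K$ is specified by a set $\I$ of
\emph{normalized indices} and by constants $c^\alpha_J$ for $(\alpha;J)\in\I$.
Its part of order $n$ is the submanifold
\[
\K\n=\{\,x=0,\ \ u^\alpha_J=c^\alpha_J\ \text{ for }(\alpha;J)\in\I,\ |J|\leq n\,\}
\subset\J^n,
\]
or an open subset of it. (In \cite{OSV}, the pseudo-group is assumed to be
transitive on the space of independent variables, which allows one to impose
$x=0$.) The constants form the \emph{cross-section power series}
\begin{equation}\label{eq:C}
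C^\alpha(x)=\sum_{J\,:\,(\alpha;J)\in\I}\frac{c^\alpha_J}{J!}\,x^J,
\qquad\alpha=1,\ldots,q.
\end{equation}

\begin{definition}\label{def:nf}
A formal series $u(x)$ is a \emph{normal form} of $S$ at $Z_0$ if, for every $N$,
its $N$-jet $\jet_Nu$ at $x=0$ lies both in $\K^{(N)}$ and in the orbit of
$\jet_NS$.
\end{definition}

The series constructed by the moving frame method has this property, since a
moving frame of order $N$ is a choice of pseudo-group jet carrying $\jet_NS$ into
$\K^{(N)}$.

The \emph{cone} of an index $(\alpha;J)$ of positive order is
\[
\cone^\alpha(J)=\{\,(\alpha;J,k_1,\ldots,k_l)\mid l\geq0,\ \
k_1,\ldots,k_l\leq\cls J\,\}.
\]
For each $n\geq1$, the cones of the indices of order $n$ partition the set of
indices of order $\geq n$. Indeed, $(\alpha;K)$ lies in $\cone^\alpha(J)$ exactly
when $J$ consists of the $n$ largest entries of $K$.

\begin{definition}\label{def:wp}
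The cross-section $\K$ is \emph{well-posed} if the following conditions hold.
\begin{enumerate}
\item[(W1)] \emph{Minimal order}: each $\K\n$ is a cross-section in $\J^n$, so
that its tangent space at any point is complementary to that of the orbit.
\item[(W2)] \emph{Rees decomposition}: for some $n_0\geq1$, the set of normalized
indices of order $\geq n_0$ is the union of the cones of the normalized indices
of order $n_0$.
\end{enumerate}
\end{definition}

\begin{remark}
These two conditions, with $n_0$ one more than the order of freeness, are the
test for well-posedness given in \cite[Section 8.4]{OSV}. The notion is first
introduced there in another form, which also implies them directly. In that form,
the normalized coordinates are selected one order at a time so as to give a
cross-section in each $\J^n$, which is (W1). From order $n_0$ on, they are
required to be the parametric derivatives determined by a Pommaret basis. This
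means that the indices of order $\geq n_0$ that are \emph{not} normalized form a
union of cones of indices of order $n_0$, and taking complements in the above
partition gives (W2). Definition~\ref{def:wp} thus covers every cross-section
allowed in \cite{OSV}.
\end{remark}

\begin{example}\label{ex:K}
For the pseudo-group \eqref{eq:pg}, with $x^1=x$ and $x^2=y$, a cross-section of
minimal order is obtained by prescribing
\[
u(x,0)=c(x),\qquad u_y(x,0)=d(x),\qquad u_{yy}(0,0)=1;
\]
see \cite{OP08,OSV}. The normalized derivatives of order $\geq3$ make up the
cones of $u_{xxx}$ and $u_{xxy}$, so (W2) holds with $n_0=3$.
\end{example}

%%%%%
\subsection{Differential Equations for the Normal Form.}
%%%%%

Assume that the action is eventually free, and let $u(x)$ be a normal form of
$S$. For large $N$, there is exactly one $g_N\in\G^{(N)}_{Z_0}$ with
$g_N\cdot\jet_NS=\jet_Nu$. By uniqueness, $g_N$ is the truncation of $g_{N+1}$.
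The $g_N$ are therefore the jets at $Z_0$ of one formal diffeomorphism $\varphi$,
the \emph{normalizing transformation}. It maps $S$ to the formal graph of $u$, so
there is a unique invertible formal series $X(x)$, with $X(0)=X_0$, such that
\begin{equation}\label{eq:param}
\varphi\bigl(X(x),\hU(X(x))\bigr)=(x,u(x)).
\end{equation}

\begin{lemma}\label{lem:eq}
Assume {\rm(W1)}. Let $n\geq1$ be sufficiently large, and let $\B$ be the set of
normalized indices of order $\leq n$. Then there are analytic functions $G_i$ and
$F^\alpha_J$ such that the formal series $X(x)$ and $u(x)$ satisfy
\begin{equation}\label{eq:nf}
\partial_iX=G_i(x,X,u_\B),\qquad u^\alpha_J=F^\alpha_J(x,X,u_\B),
\qquad\text{for all } i,\ \alpha,\text{ and } 0\leq|J|\leq n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cP\subset\G\n$ consist of the jets whose source lies on $S$. Since the
source map is a submersion, $\cP$ is an analytic manifold. For $g\in\cP$ near
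$g_n$, define analytic functions of $g$ by
\[
Z=\bigl(X(g),\hU(X(g))\bigr)=\text{the source of }g,\qquad
\bigl(x(g),u\n(g)\bigr)=g\cdot\jet_nS|_Z.
\]
A transformation with jet $g$, restricted to $S$, induces a change of independent
variables $X\mapsto x$. Let $A(g)$ be the inverse of its Jacobian matrix at
$X(g)$. This too is an analytic function of $g$ near $g_n$.

We claim that the map
\[
\Theta(g)=\bigl(x(g),X(g),u_\B(g)\bigr)
\]
is an immersion at $g_n$. Let $\xi$ be a tangent vector with $d\Theta(\xi)=0$.
Since $dX(\xi)=0$, it is tangent to $\G\n_{Z_0}$, and its image under the orbit
map is tangent to the orbit at $\jet_nu$. Since $dx(\xi)=0$ and $du_\B(\xi)=0$,
this image is also tangent to $\K\n$, and so vanishes by (W1). As $H_n$ is
trivial, Lemma~\ref{lem:orbit} gives $\xi=0$, proving the claim.

By the Inverse Function Theorem, $\Theta$ has a local analytic left inverse.
Every analytic function on $\cP$ near $g_n$ is thus an analytic function of
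$\Theta$. In particular, if $A_i$ is the $i$-th column of $A$, we can write
\begin{equation}\label{eq:P}
A_i(g)=G_i(\Theta(g)),\qquad u^\alpha_J(g)=F^\alpha_J(\Theta(g)),\qquad |J|\leq n.
\end{equation}

It remains to pass from \eqref{eq:P} to \eqref{eq:nf}. Given $N>n$, choose an
actual transformation $h\in\G$ whose $N$-jet at $Z_0$ is $g_N$. Define analytic
functions $\widetilde X(x)$ and $\widetilde u(x)$ by \eqref{eq:param} with $h$ in
place of $\varphi$, and let $\gamma(x)\in\cP$ be the $n$-jet of $h$ at the point
of $S$ over $\widetilde X(x)$. Then $\gamma(0)=g_n$, and by construction
\[
x(\gamma(x))=x,\quad X(\gamma(x))=\widetilde X(x),\quad
u^\alpha_J(\gamma(x))=\widetilde u^\alpha_J(x),\quad
A_i(\gamma(x))=\partial_i\widetilde X(x).
\]
Evaluating \eqref{eq:P} at $g=\gamma(x)$ shows that $\widetilde X,\widetilde u$
satisfy \eqref{eq:nf}. They agree with $X,u$ through degree $N$, so $X,u$ satisfy
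\eqref{eq:nf} through degree $N-n$. Since $N$ is arbitrary, and the functions
$G_i,F^\alpha_J$ do not depend on it, the lemma follows.
\end{proof}

%%%%%
\subsection{The Convergence Theorem.}
%%%%%

We can now prove the main theorem of \cite{OSV}.

\begin{theorem}\label{thm:main}
Let $\G$ be an analytic Lie pseudo-group that acts eventually freely on the
analytic submanifold $S$ at $Z_0$. Let $\K$ be a well-posed cross-section whose
power series \eqref{eq:C} converge. Then the corresponding normal form $u(x)$ of
$S$ converges in a neighborhood of the origin, as does the series $X(x)$ in
\eqref{eq:param}.
\end{theorem}

\begin{proof}
Take $n\geq n_0$ large enough for Lemma~\ref{lem:eq}. That lemma gives hypothesis
(i) of Lemma~\ref{lem:conv}, with $w=X$. To check (ii), let $(\alpha;J)$ be a
normalized index of order $n$ and class $k$. By (W2), it lies in a cone contained
in $\I$. A cone contains the cone of each of its members, so
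$\cone^\alpha(J)\subset\I$. The derivatives of $u^\alpha_J|_k$ at the origin are
the numbers $u^\alpha_K(0)$ with $(\alpha;K)\in\cone^\alpha(J)$, and these
therefore equal $c^\alpha_K$. Hence
\[
u^\alpha_J|_k=C^\alpha_J|_k,
\]
where the right hand side, a restriction of a derivative of $C^\alpha$,
converges. By Lemma~\ref{lem:conv}, $u$ and $X$ converge.
\end{proof}

\begin{example}
In Example~\ref{ex:K}, take $n=3$, so that the only derivatives not in $u_\B$ are
$u_{xyy}$ and $u_{yyy}$. Write $\varphi^{-1}$ in the form \eqref{eq:pg}.
Differentiating $\hU(X,Y)=u+Y_x/X_x$, and setting
$\lambda=(u_{yy}/\hU_{YY})^{1/2}$, we find that the nontrivial equations
\eqref{eq:nf} are
\begin{gather*}
X_x=Y_y=\lambda,\qquad X_y=0,\qquad Y_x=(\hU-u)\lambda,\qquad
u_{yyy}=\hU_{YYY}\lambda^3,\\
u_{xyy}=\bigl(\hU_{XYY}+(\hU-u)\hU_{YYY}+2\,\hU_Y\hU_{YY}\bigr)\lambda^3
-2\,u_yu_{yy}.
\end{gather*}
On the line $y=0$, where $u=c(x)$ and $u_y=d(x)$, the first step of
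Lemma~\ref{lem:conv} reduces to three ordinary differential equations for $X$,
$Y$, and $u_{yy}$. Their solution traces the curve in $S$ that is called a chain
in \cite[Section 9]{OSV}. The second step solves a Cauchy problem in $y$ with
data on this line.
\end{example}

%%%%%
\section{Two Extensions.}\label{sec:ext}
%%%%%

A second application of Lemma~\ref{lem:conv}, this time in $p+q$ variables, shows
that $S$ is analytically equivalent to its normal form.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:main}, the normalizing transformation
$\varphi$ converges near $Z_0$ and belongs to $\G$.
\end{proposition}

\begin{proof}
Translate $X$ so that $X_0=0$, and put $V=U-\hU(X)$. Use the source coordinates
$X^1,\ldots,X^p,V^1,\ldots,V^q$, in this order, so that $S=\{V=0\}$. Fix a large
$n$, and let $\B'$ index the derivatives of $\varphi$ of orders $0,\ldots,n$ that
involve no differentiation in $V$. Near $g_n$, the orbit map on $\G\n_{Z_0}$ is
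an analytic function of the jet coordinates $\varphi_{\B'}$ alone, and it is an
immersion by Lemma~\ref{lem:orbit}. Hence $(X,V,\varphi_{\B'})$ is an immersion
of $\G\n$ at $g_n$, and every jet coordinate on $\G\n$ is locally an analytic
function of $(X,V,\varphi_{\B'})$.

These relations hold for each $h\in\G$ with jet $g_N$ at $Z_0$, where $N>n$.
Letting $N\to\infty$, they hold for $\varphi$, which is hypothesis (i) of
Lemma~\ref{lem:conv} with $w$ empty. The indices of order $n$ in $\B'$ have class
$\leq p$, so (ii) holds provided $\varphi(X,0)$ converges. It does, by
\eqref{eq:param} and Theorem~\ref{thm:main}. Thus $\varphi$ converges. The same
passage to the limit shows that $\varphi$ satisfies the analytic equations
defining $\G\n$ near $g_n$, and so $\varphi\in\G$.
\end{proof}

An extension to finite-dimensional isotropy is outlined in
\cite[Section 11]{OSV}. Our argument gives the following version, which includes
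locally free actions.

\begin{proposition}
In Theorem~\ref{thm:main}, freeness may be replaced by the following two
assumptions: the truncation $H_n\to H_{n-1}$ has discrete kernel for all large
$n$, and the normal form is the image of $S$ under a formal diffeomorphism
$\varphi$ whose $N$-jet $g_N$ lies in $\G^{(N)}_{Z_0}$ for every $N$.
\end{proposition}

\begin{proof}
In the proof of Lemma~\ref{lem:eq}, replace $X(g)$ in the definition of $\Theta$
by the vector $w(g)$ of all coordinates, source included, of the truncation of
$g$ to order $n-1$. The same reasoning shows that a vector $\xi\in\ker d\Theta$
is tangent to $g_nH_n$. A homomorphism of Lie groups with discrete kernel is an
immersion, so $w$ is an immersion on this coset, and $\xi=0$. By the chain rule,
$\partial_i[w(\gamma(x))]$ is an analytic function of $\gamma(x)$, the function
being independent of $h$. We therefore obtain \eqref{eq:nf} with $X(x)$ replaced
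by the $(n-1)$-jet $w(x)$ of $\varphi$ at $(X(x),\hU(X(x)))$. The proof of
Theorem~\ref{thm:main} now applies with this $w$, which contains $X$.
\end{proof}

%%%%%
\section{Divergent Examples.}\label{sec:ex}
%%%%%

Condition (W1) supplied the differential equations, and (W2) supplied their
initial values. Two classical divergence phenomena show that both are needed.
Consider the pseudo-groups
\[
X=x+a,\qquad Y=y+b,\qquad U=u+f(x,y),
\]
where $f$ ranges over the analytic solutions of a linear homogeneous equation
with constant coefficients. They act freely at every order, since fixing a point
of $\J^n$ forces $a=b=0$ and $\jet_nf=0$. We take the base point of $S$ over the
origin.

\begin{example}
Let the equation be $f_y=f_{xx}$, and normalize $u(x,0)=0$. Every surface has
exactly one normal form, and (W2) holds. Condition (W1) fails, because the
multiples of $f=y+\frac12x^2$ move points along $\K^{(1)}$. For $\hU=1/(1-X)$,
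the normal form is obtained by subtracting Kovalevskaya's formal solution of the
heat equation, \cite{Kov}. It diverges, since
\[
u(0,y)=-\sum_{k\geq1}\frac{(2k)!}{k!}\,y^k.
\]
\end{example}

\begin{example}
Let the equation be $f_{xx}-2\cos\theta\,f_{xy}+f_{yy}=0$, with $\theta/\pi$
irrational, and normalize $u(x,0)=u(0,y)=0$. The homogeneous solutions of degree
$k\geq1$ are spanned by the real and imaginary parts of $(x+e^{i\theta}y)^k$. As
$\sin k\theta\neq0$, there is exactly one with given coefficients of $x^k$ and
$y^k$, so (W1) holds. Condition (W2) fails, because the cone of $u_{y^k}$
contains $u_{xy^k}$. For $\hU=Y/(1-Y)$, the normal form is
\[
u=\sum_{k\geq1}\Bigl(y^k-\frac{\operatorname{Im}\,(x+e^{i\theta}y)^k}{\sin k\theta}\Bigr).
\]
For $k\geq2$, its coefficient of $x^{k-1}y$ is $-k\sin\theta/\sin k\theta$. The
series thus diverges when $\theta/\pi$ is a Liouville number for which
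$|\sin k\theta|\leq1/k!$ infinitely often. These are the small divisors found by
Leray in the Goursat problem, \cite{Leray,Yoshino}.
\end{example}

%%%%%
\section{Final Comments.}
%%%%%

The proof of Theorem~\ref{thm:main} uses the cross-section property at only one
jet, of one sufficiently high order. It makes no separate assumption that the
coordinates are $\delta$-regular: all that is required of them is contained in
(W2).

Some parts of \cite{OSV} lie outside our scope. We do not recover the
involutivity of the reduced determining equations or their Cartan characters,
which are of independent use, as in \cite{OV}. The application to the
Chern--Moser normal form in \cite[Section 10]{OSV} involves further steps, namely
a passage to complex coordinates and to a partial cross-section. Those steps are
separate from the general theorem, and we have not re-examined them here.

\end{document}
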